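# Weak noise limit of the dynamical entropy for systems with stochastic perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostruszka, Pakoński, Słomczyński and Życzkowski defined the dynamical entropy of a noisy map by subtracting the entropy of the noise from the total entropy. They bounded it by the modulus of the Boltzmann–Gibbs entropy and conjectured that it tends to the Kolmogorov–Sinai (KS) entropy for weak noise. We replace their bound by an asymptotic formula valid for every Lipschitz map of a torus. For asymptotically Gaussian noise, which includes their trigonometric noise, we decide the conjecture for every $C^1$ map of a torus of any dimension. Apart from the identity, it holds exactly for the volume preserving maps that satisfy an explicit expansion condition, with critical slope $\sqrt2$. For the Rényi maps the conjecture is true with trigonometric noise and false with rectangular noise. For the logistic map the dynamical entropy diverges logarithmically, and we find the coefficient.

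## I. INTRODUCTION

A noise with a bounded density, however weak, makes the KS-entropy of a dynamical system infinite. It is natural to ask whether the deterministic value can be recovered by subtracting the contribution of the noise.

Let $f$ be a map of the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with Lebesgue measure $m$. Let $f_\sigma$ denote the Markov chain

$$X_n=f(X_{n-1})+\xi_n \pmod 1, \tag{1}$$

where the $\xi_n$ are independent, identically distributed and of size $\sigma$. For a finite partition $\mathcal A$, let $H_{tot}(\mathcal A)$ be the entropy rate of the symbols $Y_n=\mathcal A(X_n)$ in the stationary state. Let $H_{noise}(\mathcal A)$ be the same quantity for $f=\mathrm{id}$. Ostruszka *et al.* [1] defined

$$H_{dyn}(f_\sigma)=\sup_{\mathcal A}\,[H_{tot}(\mathcal A)-H_{noise}(\mathcal A)]. \tag{2}$$

The supremum runs over *uniform* partitions, whose cells have equal volumes and boundaries of volume zero. They proved that

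$$0\le H_{dyn}(f_\sigma)\le -H_{BG}(\sigma), \tag{3}$$

where the Boltzmann–Gibbs entropy $H_{BG}$ is the differential entropy of $\xi_n$. They also conjectured that

$$\lim_{\sigma\to0}H_{dyn}(f_\sigma)=H_{KS}(f), \tag{4}$$

the KS-entropy being taken with respect to the limiting invariant measure. Their evidence consisted of partial results [2,3] and of computations for the Rényi and logistic maps.

For a *fixed* partition the weak noise limit of $H_{tot}$ was studied by Kifer [2] and Bonanno [4]. Such results do not control (2), where the partition may depend on $\sigma$. To our knowledge (4) has remained open. In this paper we sharpen (3) to an asymptotic equality and determine when (4) holds.

The results are stated in Sect. II. The asymptotic formula is proved in Sect. III. Sections IV and V give the upper and lower bounds for volume preserving maps. Examples are treated in Sect. VI, and Sect. VII lists what remains open. An auxiliary estimate for the logistic map is placed in Appendix A.

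## II. DYNAMICAL ENTROPY FOR WEAK NOISE

### A. Admissible noises

We write $\xi_n=\sigma\zeta_n^\sigma \bmod 1$ with $\zeta_n^\sigma\in\mathbb R^d$, and denote the density of $\xi_n$ on the torus by $\mathcal P_\sigma$. Throughout, $\sigma$ is small and

$$\mathcal P_\sigma\le C\sigma^{-d},\qquad \mathbb E|\zeta_n^\sigma|^2\le C. \tag{5}$$

Constants $C$ may change from line to line. They never depend on $\sigma$ or on the partition in (2).

The noise has *profile* $\zeta$ if the law of $\zeta^\sigma_n$ tends to that of $\zeta$ in total variation. The profile is *Gaussian* if $\zeta$ is a standard normal vector. Both noises of [1] satisfy (5) and have a profile.

* The *trigonometric noise* has density $C_N\cos^N(\pi\xi)$. With $\sigma=1/(\pi\sqrt N)$, the density of $\zeta^\sigma$ is proportional to $\cos^N(z/\sqrt N)$ on $|z|\le\pi\sqrt N/2$. This function is dominated by $e^{-z^2/2}$ and converges to it, so the profile is Gaussian.
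* The *rectangular noise* of width $\sigma$ has $\zeta$ uniform on $[-\frac12,\frac12]$.

Let $\mu_\sigma=\rho_\sigma m$ be a stationary measure of (1). We take $\mu_\sigma=m$ when $f$ preserves $m$. The total variation distance between $\mu_\sigma$ and $m$ is

$$\Delta_\sigma=\int(\rho_\sigma-1)_+\,dm .$$

### B. Main results

**Theorem 1.** *Let $f$ be Lipschitz and put $\ell=-H_{BG}(\sigma)$. Then $\ell=d\ln(1/\sigma)+O(1)$ and*

$$\Delta_\sigma\ell-\ln\ell-C\le H_{dyn}(f_\sigma)\le\Delta_\sigma\ell+C. \tag{6}$$

*If $f$ preserves $m$, then $H_{dyn}(f_\sigma)$ stays bounded as $\sigma\to0$. Otherwise it is of order $\ln(1/\sigma)$.*

A Lipschitz map has finite KS-entropy for every invariant measure. Hence (4) can hold only if $f$ preserves $m$.

Suppose that $f$ is $C^1$ and preserves $m$. Then $m(fB)\ge m(B)$ for all balls $B$, so $|\det Df|\ge1$ and $f$ is a covering map. Let $\Lambda$ be the $m$-average of the sum of the positive Lyapunov exponents. In terms of singular values $s_i$,

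$$\Lambda=\lim_{n\to\infty}\frac1n\int\sum_i\ln^+s_i(Df^n_x)\,dm(x).$$

Ruelle's inequality [5], valid for $C^1$ maps, states that $H_{KS}(f)\le\Lambda$. Define the positive matrices

$$\Sigma_n(x)=\sum_{j=1}^n(Df_x^j)^{-1}(Df^j_x)^{-T}.$$

With $\mathbb 1$ the unit matrix, our expansion condition is

$$\Sigma_n(x)\le\mathbb 1\quad\text{for all } x\in\mathbb T^d,\ n\ge1. \tag{7}$$

On the circle it reads $\sum_{j\ge1}|(f^j)'(x)|^{-2}\le1$.

**Theorem 2.** *Let $f$ be $C^1$ and preserve $m$, and let the noise have Gaussian profile.*

*(a) One always has $\liminf_{\sigma\to0}H_{dyn}(f_\sigma)\ge\Lambda$.*

*(b) If (7) holds, then $H_{dyn}(f_\sigma)\to H_{KS}(f)$.*

*(c) If (7) fails and $f\ne\mathrm{id}$, then $\liminf_{\sigma\to0}H_{dyn}(f_\sigma)>\Lambda\ge H_{KS}(f)$.*

For the identity both sides of (4) vanish. The two theorems therefore give a complete criterion.

**Corollary.** *For a $C^1$ map of $\mathbb T^d$ and a noise with Gaussian profile, (4) holds if and only if either $f=\mathrm{id}$, or $f$ preserves $m$ and satisfies (7).*

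The shape of the noise matters as well.

**Theorem 3.** *For the Rényi map $f(x)=sx \bmod 1$, with integer $s\ge2$, and rectangular noise, $\liminf_{\sigma\to0}H_{dyn}(f_\sigma)>\ln s=H_{KS}(f)$.*

Condition (7) has a simple interpretation. A noisy orbit of an expanding map is shadowed by a true orbit, and to first order their difference has covariance $\sigma^2\Sigma_\infty(x)$. The condition says that this difference is no larger than a single step of the noise.

### C. Related approaches

Other entropies for noisy systems were introduced by Crutchfield and Packard [6], Gaspard and Wang [7], and Fannes and Haegeman [8]. Yano [9] studied the entropy of the finite Markov chain produced by a coarse-graining noise, and found that its limit usually exceeds the Lyapunov exponent. That quantity involves neither the subtraction nor the supremum in (2).

We borrow several tools from information theory. Bounding an entropy rate from below by conditioning on the hidden state goes back to Birch [10]. Comparing conditional entropies through the common part of two measures is a standard device, see [11]. The entropy balance of Sect. IV is of the kind used in data-rate theorems [12]. For a linear map of slope $s$, the number $\Sigma_\infty=1/(s^2-1)$ is the distortion at which the rate–distortion function of the unstable Gauss–Markov source reaches $\ln s$ [13].

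## III. BOLTZMANN–GIBBS ENTROPY AND THE GROWTH OF DYNAMICAL ENTROPY

### A. Elementary estimates

We use $H$ for Shannon entropy, $h$ for differential entropy and $I$ for mutual information. The chain (1) is stationary and indexed by $\mathbb Z$, so $H_{tot}(\mathcal A)=H(Y_0|Y_{<0})$. By the Markov property,

$$H_{tot}(\mathcal A)\ge \tfrac1nH(Y_1,\dots,Y_n|X_0). \tag{8}$$

Let $D$ be a random vector in $\mathbb Z^d$. Comparison with the law proportional to $e^{-\beta\|j\|_1}$ gives

$$H(D)\le\beta\,\mathbb E\|D\|_1+d\ln\coth(\beta/2)\qquad(\beta>0). \tag{9}$$

Thus $H(D)\le C+d\ln(1+\mathbb E|D|)$, and $H(D)\to0$ as $\mathbb E|D|\to0$.

Let $\mathcal Q$ be the partition into $M=\lceil1/\sigma\rceil^d$ equal cubes, and let $|x|$ denote the distance to $0$ on the torus. For any random points $V,W$, (9) gives

$$H(\mathcal Q(V)|\mathcal Q(W))\le C+d\ln(1+\mathbb E|V-W|/\sigma). \tag{10}$$

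Since $-\ln\sup\mathcal P_\sigma\le h(\xi)\le H(\mathcal Q(\xi))-\ln M$, we get $\ell=\ln M+O(1)$.

Write $Q_n=\mathcal Q(X_n)$. For Lipschitz $f$, apply (10) with $V=X_0$ and with $W$ the image under $f$ of the centre of $Q_{-1}$. This gives

$$H_{tot}(\mathcal Q)\le H(Q_0|Q_{-1})\le C. \tag{11}$$

The bounds (8) and (11) apply in particular to the pure noise.

### B. Partitions with unequal cells

**Lemma 1.** *For every finite measurable partition $\mathcal B$, with null cells discarded,*

$$H_{dyn}(f_\sigma)\ge H_{tot}(\mathcal B)-H_{noise}(\mathcal B)+\sum_{B\in\mathcal B}[\mu_\sigma(B)-m(B)]\ln m(B). \tag{12}$$

For $\mu_\sigma=m$ this says that uniformity may be dropped in (2), as was remarked in [1].

*Proof.* Replacing $\mathcal B$ by $\mathcal B'$ changes an entropy rate by at most $H(\mathcal B|\mathcal B')+H(\mathcal B'|\mathcal B)$. Since $\mu_\sigma\ll m$, we may assume that each cell $B$ is a union of $k_B$ dyadic cubes of side $2^{-j}$.

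For $l\ge j$, give $x\in B$ the colour $c_l(x)=\lfloor k_B\{2^lx^{(1)}\}\rfloor$. Here $x^{(1)}$ is the first coordinate and the braces denote the fractional part. Splitting the cells by colour produces a uniform partition $\mathcal A_l$. The chain rule and the Markov property give

$$H_{noise}(\mathcal A_l)\le H_{noise}(\mathcal B)+\sum_B m(B)\ln k_B,$$

$$H_{tot}(\mathcal A_l)\ge H_{tot}(\mathcal B)+H\big(c_l(X_0)\,\big|\,\mathcal B(X_0),X_{-1},X_1\big).$$

The conditional law of $X_0$ in the last term has a density. By the Riemann–Lebesgue lemma, the colours become equidistributed under this law as $l\to\infty$. By bounded convergence the term tends to $\sum_B\mu_\sigma(B)\ln k_B$. Since $k_B=2^{jd}m(B)$, subtraction gives (12). ∎

### C. Proof of Theorem 1

*Lower bound.* Take any set $U\supset\{\rho_\sigma>1\}$ of positive volume. Let $\mathcal B$ consist of $U$ and the sets $Q\setminus U$, $Q\in\mathcal Q$. Then $H_{noise}(\mathcal B)\le H_{noise}(\mathcal Q)+\ln2\le C$. Each cell $B\ne U$ has $\mu_\sigma(B)\le m(B)\le1/M$. Hence (12) yields

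$$H_{dyn}(f_\sigma)\ge[\mu_\sigma(U)-m(U)]\,\ln\big(M\,m(U)\big)-C. \tag{13}$$

Choose for $U$ the union of $\{\rho_\sigma>1\}$ and a set of volume $1/\ell$. The square bracket then lies in $[0,1]$ and is at least $\Delta_\sigma-1/\ell$. This proves the left inequality in (6).

*Upper bound.* Let $\mathcal A$ be uniform with $k$ cells. A subscript on $H$ will indicate the underlying measure. By (11),

$$H_{tot}(\mathcal A)\le H_{\mu_\sigma}(\mathcal A|\mathcal Q)+C. \tag{14}$$

For the pure noise, $I(X_0;X_{-1}|Q_0)=\ell-\ln M+H(Q_0|X_{-1})\le C$. Therefore (8) gives

$$H_{noise}(\mathcal A)\ge H(Y_0|X_{-1},Q_0)=H_m(\mathcal A|\mathcal Q)-I(Y_0;X_{-1}|Q_0)\ge H_m(\mathcal A|\mathcal Q)-C. \tag{15}$$

If $\Delta=\Delta_\sigma$ vanishes, we are done. Otherwise write

$$\mu_\sigma=(1-\Delta)\nu+\Delta\nu_+,\qquad m=(1-\Delta)\nu+\Delta\nu_-,$$

with probability measures $\nu,\nu_\pm$. The conditional entropy of a mixture of two measures exceeds the corresponding average by an amount between $0$ and $\ln2$. Thus

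$$H_{\mu_\sigma}(\mathcal A|\mathcal Q)-H_m(\mathcal A|\mathcal Q)\le\Delta\,[H_{\nu_+}(\mathcal A|\mathcal Q)-H_{\nu_-}(\mathcal A|\mathcal Q)]+\ln2 .$$

The first entropy in the bracket is at most $\ln k$. Every cell of $\mathcal A$ has $\nu_-$-measure at most $1/(k\Delta)$, so the second is at least $\ln(k\Delta)-\ln M$. The right side is therefore at most $\Delta\ln M+C$. With (14) and (15) this proves (6).

Finally, suppose that $f$ does not preserve $m$. Choose a continuous $\varphi$ with $\int(\varphi\circ f-\varphi)\,dm\ne0$. Stationarity gives $\int(\varphi\circ f-\varphi)\,d\mu_\sigma\to0$. Hence $\liminf\Delta_\sigma>0$. ∎

## IV. UPPER BOUND FOR EXPANDING SYSTEMS

### A. Continuity of entropy at the scale of the noise

We need an estimate whose error depends neither on $\sigma$ nor on the conditioning variable.

**Lemma 2.** *Let $V,V',W$ be random points of $\mathbb T^d$. Let $W$ and a further random variable $Z$ be measurable with respect to a σ-field $\mathcal F$. Suppose that the conditional densities of $V$ and $V'$ given $\mathcal F$ are at most $C_0\sigma^{-d}$, and that*

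$$\mathbb E|V-W|+\mathbb E|V'-W|\le C_0\sigma .$$

*If the mean total variation distance between the two conditional laws is at most $\varepsilon$, then*

$$|h(V|Z)-h(V'|Z)|\le\omega(\varepsilon),$$

*where $\omega$ depends only on $C_0$ and $d$, and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Couple $V$ and $V'$ optimally given $\mathcal F$. The event $F=\{V\ne V'\}$ then has probability $p\le\varepsilon$, and we may assume $p>0$. A subscript $F$ will denote conditioning on this event. Since the variables agree outside $F$,

$$h(V|Z)-h(V'|Z)\le H(1_F)+p\,[h_F(V|Z)-h_F(V'|Z)]. \tag{16}$$

Conditioning on $F$ multiplies the bounds on mean distances by at most $1/p$. So (10) gives

$$h_F(V|Z)\le H_F(\mathcal Q(V)|Z)-\ln M\le H_F(\mathcal Q(V')|Z)-\ln M+C+d\ln(1/p).$$

In the other direction,

$$\begin{aligned}h_F(V'|Z)&\ge H_F(\mathcal Q(V')|Z)+h_F(V'|\mathcal F,\mathcal Q(V'))\\&=H_F(\mathcal Q(V')|Z)+h_F(V'|\mathcal F)-H_F(\mathcal Q(V')|\mathcal F).\end{aligned}$$

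The last entropy is at most $C+d\ln(1/p)$ by (10). Given $\mathcal F$ and $F$, the density of $V'$ is at most $C_0M/\mathbb P(F|\mathcal F)$. Jensen's inequality then gives $h_F(V'|\mathcal F)\ge-\ln(C_0M/p)$.

The bracket in (16) is therefore at most $C+(2d+1)\ln(1/p)$. Exchanging $V$ and $V'$ completes the proof. ∎

### B. Entropy balance

Assume the hypotheses of Theorem 2(b). We shall prove that

$$\limsup_{\sigma\to0}H_{dyn}(f_\sigma)\le\int\ln|\det Df|\,dm. \tag{17}$$

The limit $\Sigma=\lim_n\Sigma_n$ satisfies $C^{-1}\mathbb 1\le\Sigma\le\mathbb 1$ and

$$Df_x\,\Sigma(x)\,Df_x^T=\mathbb 1+\Sigma(fx). \tag{18}$$

The right side is at least $2\Sigma(fx)$. Iterating this inequality, we find

$$\Sigma(x)-\Sigma_n(x)=(Df^n_x)^{-1}\Sigma(f^nx)(Df_x^n)^{-T}\le2^{-n}\mathbb 1 .$$

Hence $\Sigma$ is continuous.

Fix $0<\delta\le\frac12$ and put $S=(1-\delta)\Sigma$. Take independent standard normal vectors $G_n$, independent of the chain, and set

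$$V_n=X_n+\sigma S(X_n)^{1/2}G_n .$$

For any finite partition $\mathcal A$, stationarity gives

$$\begin{aligned}H_{tot}(\mathcal A)&=H(Y_0|V_0,Y_{<0})+I(Y_0;V_0|Y_{<0})\\&\le H(Y_0|V_0)+h(V_0|Y_{<0})-h(V_{-1}|Y_{<0}).\end{aligned} \tag{19}$$

Below, $o(1)$ refers to $\sigma\to0$ at fixed $\delta$, uniformly in $\mathcal A$.

*The difference of differential entropies.* Condition on $X_{-1}=x$. Since $S$ is continuous and positive definite, the law of $(V_0-f(x))/\sigma$ converges in total variation to the centred normal law with covariance $\mathbb 1+S(fx)$.

The lift of $f$ is a $C^1$ diffeomorphism of $\mathbb R^d$. By a change of variables and Scheffé's lemma, the law of $(f(V_{-1})-f(x))/\sigma$ also converges in total variation. Its limit is the centred normal law with covariance $Df_xS(x)Df_x^T$, which by (18) equals $(1-\delta)\mathbb 1+S(fx)$.

The two limits are at distance at most $C\delta$. Apply Lemma 2 to $V_0$ and $f(V_{-1})$, with $\mathcal F$ generated by $(X_n)_{n<0}$, $W=f(X_{-1})$ and $Z=Y_{<0}$. The density bound for $f(V_{-1})$ follows from that for $V_{-1}$, because $f$ preserves $m$. The constant $C_0$ does not depend on $\delta$. For small $\sigma$ we obtain

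$$h(V_0|Y_{<0})\le h(f(V_{-1})|Y_{<0})+\omega(C\delta).$$

If $V$ has density $g$, the density of $f(V)$ at $f(v)$ is at least $g(v)/|\det Df_v|$. Hence $h(f(V))\le h(V)+\mathbb E\ln|\det Df_V|$. Using this conditionally on $Y_{<0}$, we get

$$h(V_0|Y_{<0})-h(V_{-1}|Y_{<0})\le\int\ln|\det Df|\,dm+\omega(C\delta)+o(1). \tag{20}$$

*The first term of (19).* Condition (7) gives $\mathbb 1-S\ge\delta\mathbb 1$. With a new standard normal vector $G'$ and a new copy $\xi'$ of the noise, put

$$V'=V_0+\sigma(\mathbb 1-S(V_0))^{1/2}G',\qquad V''=X_0-\xi'.$$

Data processing gives $H(Y_0|V_0)\le H(Y_0|V')$. The pair $(V'',X_0)$ is distributed as two consecutive states of the pure noise. So (8) gives $H(Y_0|V'')\le H_{noise}(\mathcal A)$.

Given $X_0$, both $(V'-X_0)/\sigma$ and $(V''-X_0)/\sigma$ converge in total variation to a standard normal vector. Moreover, for $V=V'$ or $V''$,

$$H(Y_0|V)=H(Y_0)+h(V|Y_0)-h(V).$$

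Apply Lemma 2 with $W=X_0$ and $\mathcal F$ generated by $X_0$, once with $Z=Y_0$ and once with $Z$ constant. Here $C_0$ may depend on $\delta$, but $\varepsilon\to0$. It follows that $H(Y_0|V')=H(Y_0|V'')+o(1)$, and so

$$H(Y_0|V_0)\le H_{noise}(\mathcal A)+o(1). \tag{21}$$

Insert (20) and (21) into (19) and take the supremum over $\mathcal A$. Letting $\sigma\to0$ and then $\delta\to0$ proves (17).

Now let $\mathcal B$ be a finite partition into sets on which $f$ is injective, and let $x$ have law $m$. Given $f(x)$, the preimage $x$ has conditional probability $1/|\det Df_x|$. Consequently

$$H_{KS}(f)\ge H(\mathcal B(x)|f(x))=\int\ln|\det Df|\,dm.$$

Thus $\limsup H_{dyn}(f_\sigma)\le H_{KS}(f)\le\Lambda$. Theorem 2(b) now follows from part (a), which is proved next.

## V. LOWER BOUNDS FROM THE LINEARIZED DYNAMICS

### A. Partitions with two scales

In this section $f$ is $C^1$ and preserves $m$, and the profile $\zeta$ is Gaussian or rectangular. We use partitions that locate the point roughly everywhere and, on a set $U$, measure one observable $\phi$ very precisely. The observable is of one of two kinds:

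* $\phi(u)=v\cdot u\in\mathbb R$, with $|v|=1$;
* $\phi(u)=u\bmod a\in\mathbb R/a\mathbb Z$, with $d=1$ and $a>0$.

For $x\in\mathbb T^d$ and independent copies $\zeta_t$ of $\zeta$, define

$$u_t=Df_{f^{t-1}x}\,u_{t-1}+\zeta_t\quad(t\ge1),\qquad u_t=0\quad(t\le0).$$

Call a measurable set $U$ *$r$-separated* if $U\cap f^{-j}U=\emptyset$ for $1\le j<r$. Put $J=\{t:\ 1\le t<n,\ f^tx\in U\}$.

**Lemma 3.** *If $U$ is $r$-separated, then*

$$\liminf_{\sigma\to0}H_{dyn}(f_\sigma)\ge\limsup_{n\to\infty}\frac1n\int\Big\{h(u_n)+\sum_{t\in J}\big[h(\phi(u_t)|u_{t-r},u_n)-h(\phi(\zeta))\big]\Big\}\,dm(x). \tag{22}$$

*Proof.* At first let $U$ be any finite union of cubes, not necessarily separated. Fix $L,\lambda\ge1$, with $\lambda a$ an integer for the second kind of observable. Let $\hat x\in[0,1)^d$ represent $x$. The partition $\mathcal B$ records two symbols:

* $c(x)$, the cube containing $x$ in the grid of side $1/\lceil1/(L\sigma)\rceil$;
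* $b(x)=\lfloor\lambda\phi(\hat x/\sigma)\rfloor$ for $x\in U$, and a blank symbol for $x\notin U$.

By Lemma 1, $H_{dyn}(f_\sigma)\ge H_{tot}(\mathcal B)-H_{noise}(\mathcal B)$.

*Entropy of the noise.* Write $c_t=c(X_t)$ and $b_t=b(X_t)$. For the pure noise, $H_{noise}(\mathcal B)\le H(c_0|c_{-1})+H(b_0|b_{-1})$. Since $X_{-1}$ is uniform, the increment of the cube index has mean length at most $C/L$. By (9), $H(c_0|c_{-1})\le\kappa_1(L)$ for small $\sigma$, where $\kappa_1(L)\to0$ as $L\to\infty$.

Call a step exceptional if $1_U(X_0)\ne1_U(X_{-1})$ or $\hat X_0\ne\hat X_{-1}+\sigma\zeta^\sigma_0$. This has probability $O(\sigma)$, and $b$ takes $O(1/\sigma)$ values. Exceptional steps therefore contribute $o(1)$ to $H(b_0|b_{-1})$. The other steps outside $U$ contribute nothing.

Condition on a non-exceptional step inside $U$, an event whose probability tends to $m(U)$. Put $D=b_0-b_{-1}$, and let $\vartheta$ be independent and uniform on $[0,1)$. Then

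$$H(D)=\ln\lambda+h\big((D+\vartheta)/\lambda\big),$$

and $(D+\vartheta)/\lambda$ lies within $2/\lambda$ of $\phi(\zeta_0^\sigma)$. Under this conditioning $\zeta_0^\sigma$ still converges in law to $\zeta$, with bounded second moments.

Differential entropy is upper semicontinuous under weak convergence with bounded second moments. Let $\kappa_2(\lambda)$ be the supremum of $h(V)-h(\phi(\zeta))$ over all random variables $V$ lying within $2/\lambda$ of $\phi(\zeta)$. This number does not depend on $U$. Semicontinuity shows both that $\kappa_2(\lambda)\to0$ as $\lambda\to\infty$ and that

$$\limsup_{\sigma\to0}H_{noise}(\mathcal B)\le m(U)[\ln\lambda+h(\phi(\zeta))]+\kappa_1(L)+\kappa_2(\lambda). \tag{23}$$

*Total entropy.* Fix $n$. For almost every $x$, the points $fx,\dots,f^nx$ avoid the boundaries of $U$ and of $[0,1)^d$. Given $X_0=x$, the vectors $(X_t-f^tx)/\sigma$, $t\le n$, converge jointly in law to the $u_t$. The vector

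$$Z=\big(u_n,\ (\phi(u_t))_{t\in J}\big)$$

has a density.

From any sequence $\sigma\to0$, extract a subsequence along which the offsets of the rescaled grids converge. After relabelling, the symbols $(c_n,(b_t)_{t\in J})$ then converge in law to the cell containing $Z$, in a grid whose cells have volume $L^d\lambda^{-|J|}$. Shannon entropy is lower semicontinuous. The entropy of that cell is at least $h(Z)$ minus the logarithm of the cell volume. Therefore

$$\liminf_{\sigma\to0}H(Y_1,\dots,Y_n|X_0=x)\ge h(Z)-d\ln L+|J|\ln\lambda .$$

We have $\int|J|\,dm=(n-1)m(U)$. Fatou's lemma, (8) and (23) now give

$$\liminf_{\sigma\to0}H_{dyn}(f_\sigma)\ge\frac1n\int h(Z)\,dm-m(U)h(\phi(\zeta))-\frac{d\ln L+\ln\lambda}{n}-\kappa_1(L)-\kappa_2(\lambda).$$

For fixed $n$, $|h(Z)|$ is bounded uniformly in $x$ and $J$. By approximation in measure, the last inequality extends to every measurable $U$. Let $n\to\infty$, and then $L,\lambda\to\infty$.

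Finally, if $U$ is $r$-separated, the elements of $J$ are at least $r$ apart. The chain rule and the Markov property give

$$h(Z)\ge h(u_n)+\sum_{t\in J}h(\phi(u_t)|u_{t-r},u_n),$$

and (22) follows. ∎

### B. Gaussian profile: proof of Theorem 2(a) and (c)

Let $P_r(y)$ be the covariance of $u_r$ for the orbit starting at $y$. Then $P_1=\mathbb 1$ and

$$P_r(y)\ge\mathbb 1+Df^{r-1}_{fy}(Df^{r-1}_{fy})^T\qquad(r\ge2). \tag{24}$$

Since $h(u_n)=\frac12\ln\det(2\pi eP_n(x))$, this yields $\liminf_n\frac1n\int h(u_n)\,dm\ge\Lambda$. Taking $U=\emptyset$ in (22) proves part (a).

For $r\le t<n$ we have

$$(Df^{n-t}_{f^tx})^{-1}u_n=u_t+\sum_{j=1}^{n-t}(Df^j_{f^tx})^{-1}\zeta_{t+j}.$$

Knowing $u_n$ thus amounts to observing $u_t$ with an independent Gaussian error of covariance $\Sigma_{n-t}(f^tx)$. It follows that

$$\mathrm{Cov}(u_t|u_{t-r},u_n)=\big[P_r(f^{t-r}x)^{-1}+\Sigma_{n-t}(f^tx)^{-1}\big]^{-1}.$$

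Take $\phi(u)=v\cdot u$, fix $R\ge1$, and put

$$g(y)=v^T\big[P_r(y)^{-1}+\Sigma_R(f^ry)^{-1}\big]v .$$

A positive matrix $A$ satisfies $v^TA^{-1}v\ge1/(v^TAv)$. Hence, for $r\le t\le n-R$, the square bracket in (22) is at least $-\frac12\ln g(f^{t-r}x)$. The remaining brackets, at most $r+R$ in number, are bounded below uniformly in $n$ and $x$. By invariance of $m$, every $r$-separated set $U$ gives

$$\liminf_{\sigma\to0}H_{dyn}(f_\sigma)\ge\Lambda-\frac12\int_{f^{-r}U}\ln g\,dm. \tag{25}$$

Suppose now that $f\ne\mathrm{id}$ and that (7) fails. We choose $r,R,v,U$ so that the integral in (25) is negative. The set $O=\{x:f(x)\ne x\}$ is open and nonempty, and $f^{-1}O\subset O$.

*Case 1: $\|\Sigma_n(x_0)\|\to\infty$ for some $x_0\in O$.* By (24) there is $\gamma>0$ such that $P_2^{-1}\le(1-2\gamma)\mathbb 1$ everywhere. Choose $R$ and a unit vector $v$ with $v^T\Sigma_R(x_0)^{-1}v<\gamma$. This inequality persists on a small ball $U$ around $x_0$, and a small enough ball is 2-separated. With $r=2$ we have $g<1-\gamma$ on $f^{-2}U$, as required.

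*Case 2: $\Sigma_n(x)$ converges for every $x\in O$.* Then

$$\|(Df^j_x)^{-1}\|\to0\quad\text{as }j\to\infty,\ \text{for every }x\in O. \tag{26}$$

We first show that (7) fails at a point of $O$. Otherwise it would hold on $\overline O$, by continuity. Outside $\overline O$ the map is locally the identity, so $\Sigma_2=2\cdot\mathbb 1$ there. Continuity of $\Sigma_2$ and connectedness of the torus would force $\overline O=\mathbb T^d$, and (7) would hold everywhere.

There are therefore $R$, a unit vector $v$, a number $\gamma>0$ and a ball $U_0\subset O$ on which $v^T\Sigma_R^{-1}v\le1-2\gamma$.

Let $w_r$ be the density of the image under $f^r$ of the measure $\|P_r^{-1}\|\,dm$. By (24), (26) and bounded convergence,

$$\int_Ow_r\,dm\le\int_O\min\{1,\|(Df^{r-1}_x)^{-1}\|^2\}\,dm(x)\to0\qquad(r\to\infty).$$

Fix $r$ such that $U_1=U_0\cap\{w_r\le\gamma\}$ has positive volume.

By (26), every fixed point of $f^j$ in $O$ is repelling, hence isolated. So $O$ contains at most countably many periodic points. Let $U$ be the intersection of $U_1$ with a small ball around a non-periodic density point of $U_1$. Then $U$ is $r$-separated, $m(U)>0$, and

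$$\int_{f^{-r}U}\ln g\,dm\le\int_{f^{-r}U}(g-1)\,dm\le\int_U(w_r-2\gamma)\,dm\le-\gamma\,m(U).$$

This completes the proof of Theorem 2. ∎

### C. Rectangular noise: proof of Theorem 3

Choose $a>0$ with $1/a\in\mathbb N+\frac12$ and $a^2s^6\le1/32$. Then choose $r$ with $s^{1-r}\le a^2/32$. Let $\phi(u)=u\bmod a$, and let $U$ be a small $r$-separated arc around a non-periodic point. In the next paragraphs, densities on $\mathbb R/a\mathbb Z$ are taken relative to the uniform law, whose entropy is $\ln a$.

The density of $\phi(\zeta)$ equals $1+a/2$ on one half of the circle and $1-a/2$ on the other. Pinsker's inequality gives

$$h(\phi(\zeta))\le\ln a-a^2/8. \tag{27}$$

For $r\le t\le n-2$ put

$$w=u_t-s^ru_{t-r},\qquad \eta=\sum_{j=1}^{n-t}s^{-j}\zeta_{t+j}.$$

The variables $u_{t-r},w,\eta$ are independent, and $s^{t-n}u_n=s^ru_{t-r}+w+\eta$. Hence

$$h(\phi(u_t)|u_{t-r},u_n)=h(\phi(\eta)|w+\eta)\ge h(\phi(\eta))-I(\eta;w+\eta). \tag{28}$$

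The variable $w$ contains an independent summand that is uniform on an interval of length $s^{r-1}$. Since $|\eta|\le\frac12$, data processing gives

$$I(\eta;w+\eta)\le\ln(1+s^{1-r})\le a^2/32 .$$

The density of $\phi(\zeta/s^j)$ has the form $1+g_j$, where $g_j$ has mean zero and $|g_j|\le as^j$. The first two terms of $\eta$ therefore give the density $1+g_1*g_2$, with $|g_1*g_2|\le a^2s^3$. Relative entropy is at most the $\chi^2$-divergence, and further convolutions do not decrease entropy. So

$$h(\phi(\eta))\ge\ln a-a^4s^6\ge\ln a-a^2/32.$$

By (27) and (28), the bracket in (22) is at least $a^2/16$ for $r\le t\le n-2$. For the remaining values of $t$, the same argument bounds the left side of (28) from below by $h(\phi(\zeta/s))-\ln2$. Finally, $h(u_n)\ge h(s^{n-1}\zeta_1)=(n-1)\ln s$. Lemma 3 gives

$$\liminf_{\sigma\to0}H_{dyn}(f_\sigma)\ge\ln s+m(U)\,a^2/16>\ln s.\qquad∎$$

## VI. EXEMPLARY SYSTEMS

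### A. Rényi maps and other expanding maps

If $|Df_xv|\ge\sqrt2\,|v|$ for all $x$ and $v$, then (7) holds, because $\sum_{j\ge1}2^{-j}=1$. For every Rényi map with $s\ge2$ and trigonometric noise we conclude that

$$\lim_{N\to\infty}H_{dyn}(f_N)=\ln s,$$

as the computations of [1] for $s=6$ suggested.

The constant $\sqrt2$ is sharp. The maps

$$z\mapsto z\,\frac{z+c}{1+cz},\qquad 0\le c<1,$$

are Blaschke products fixing the origin, so they preserve Lebesgue measure on the circle $|z|=1$. Their smallest slope is $2/(1+c)>1$, attained at the fixed point $z=1$. At a fixed point of slope $s>1$ one has $\Sigma_\infty=1/(s^2-1)$. In this family of analytic expanding maps, (4) therefore holds for a Gaussian profile exactly when $c\le\sqrt2-1$.

### B. Invertible maps

Let the profile be Gaussian. Condition (7) implies $\Sigma_1<\mathbb 1$, hence $|\det Df|>1$ everywhere. So (4) fails for every $C^1$ diffeomorphism of a torus other than the identity.

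The bound (25) makes the failure quantitative. For an aperiodic invertible map, Rokhlin's lemma provides $r$-separated sets of volume arbitrarily close to $1/r$.

For an irrational rotation, $H_{KS}=0$ and $g=1/r+1/R$. Taking $r=3$ and $R\to\infty$ gives

$$\liminf_{\sigma\to0} H_{dyn}(f_\sigma)\ge\tfrac16\ln3 .$$

For the cat map $(x,y)\mapsto(2x+y,x+y)$, one has $H_{KS}=\ln\theta$ with $\theta=(3+\sqrt5)/2$. Taking for $v$ the stable eigenvector, with $r=2$ and $R\to\infty$, gives

$$\liminf_{\sigma\to0} H_{dyn}(f_\sigma)\ge\ln\theta+\tfrac14\ln(1+\theta^{-2}).$$

### C. Logistic map

As in [1], regard $f(x)=4x(1-x)$ as a map of the circle. It is Lipschitz and does not preserve $m$. By Theorem 1 its dynamical entropy diverges, whereas (4) predicts the limit $\ln2$.

Suppose that $\mathcal P_\sigma$ is even and non-increasing on $[0,\frac12]$, as are the trigonometric and rectangular densities. Appendix A shows that

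$$\|\rho_\sigma-\rho\|_1=O\big(\sigma^{1/4}\ln(1/\sigma)\big),\qquad \rho(x)=\frac1{\pi\sqrt{x(1-x)}}. \tag{29}$$

In particular, the volume of $U=\{\rho_\sigma>1\}$ stays bounded away from zero. The upper bound in (6) and the lower bound (13) now give

$$H_{dyn}(f_\sigma)=\Delta_0\ln(1/\sigma)+O(1),\qquad\Delta_0=\int(1-\rho)_+\,dm .$$

The set $\{\rho<1\}$ is the interval $|2x-1|<\sqrt{1-4/\pi^2}$. Integrating over it, we find

$$\Delta_0=\sqrt{1-\frac4{\pi^2}}-\frac2\pi\arccos\frac2\pi\approx0.21 .$$

For trigonometric noise, $H_{dyn}(f_N)=\frac12\Delta_0\ln N+O(1)$.

This does not conflict with the computations of [1], which used only partitions into $k$ equal intervals. For these, (9) gives $H_{tot}\le C+\ln(1+k\sigma)$, while (5) and (8) give $H_{noise}\ge\max\{0,\ln(k\sigma)-C\}$. Their difference is bounded. The divergence comes from partitions with disconnected cells, which the definition (2) admits.

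## VII. CONCLUDING REMARKS

For a Lipschitz map, the fraction of the Boltzmann–Gibbs bound attained by the dynamical entropy is asymptotically the distance $\Delta_\sigma$ between the stationary measure and the volume. If the stationary measures converge weakly to a singular measure, such as a point mass at a sink, then $\Delta_\sigma\to1$. The bound (3) is then asymptotically attained.

For volume preserving $C^1$ maps the dynamical entropy stays bounded. With a Gaussian profile and $f\neq\mathrm{id}$, it recovers the KS-entropy exactly under condition (7).

When (7) fails, we have shown that all limit points are finite and exceed the KS-entropy. We have not shown that a limit exists, nor found its value. We have also not determined the limit of the smaller quantity obtained by restricting (2) to equal intervals.

## APPENDIX A: STATIONARY DENSITY OF THE NOISY LOGISTIC MAP

Stochastic stability of unimodal maps is known in several settings [14]. We give a direct proof of the auxiliary estimate (29), since here the noise wraps around the circle and need not have small support.

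Let $K$ denote convolution with $\mathcal P_\sigma$. We first show that, for small $\sigma$,

$$K\rho\le1.8\,\rho,\qquad \mathbb E\Big|\frac{\rho(x-\xi)}{\rho(x)}-1\Big|\le C\min\Big\{1,\frac\sigma{|x|}\Big\}\le C\sigma^{1/4}\rho(x)^{1/2}. \tag{A1}$$

An even unimodal law is a mixture of uniform laws on intervals $[-R,R]$, and here $\mathbb ER\le C\sigma$. The mean of $|y|^{-1/2}$ over $[1-r,1+r]$ equals $2/(\sqrt{1+r}+\sqrt{1-r})$ for $r\le1$, and $(\sqrt{r+1}+\sqrt{r-1})/r$ for $r\ge1$. It never exceeds $(3\sqrt3/2)^{1/2}<1.62$.

The function $\rho(x)|x|^{1/2}$ is continuous and positive on the circle. By scaling, there is $r_0>0$ such that the mean of $\rho$ over $[x-r,x+r]$ is at most $1.7\rho(x)$ for $r\le r_0$. For larger $r$ it is at most $C\rho(x)$. Since $\mathbb P(R>r_0)\to0$, the first bound in (A1) follows. For the second, use these bounds on the means when $R>|x|/2$, and use $|(\ln\rho)'(y)|\le C/|y|$ when $R\le|x|/2$.

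Let $\tau(y)=(1-\sqrt{1-y})/2$ be the left inverse branch of $f$, and put

$$T\psi(y)=\tfrac12[\psi(\tau(y))+\psi(\tau(1-y))].$$

Write the even part of $\rho_\sigma$ as $\rho\psi$. The function $\psi$ is bounded. Since $f$ is even and $\rho$ is invariant,

$$\rho_\sigma=K(\rho\cdot\psi\circ\tau),\qquad\rho\psi=K(\rho\,T\psi). \tag{A2}$$

Let $A=\sup\psi$ and $A'=\sup\{\psi(x):|x|\ge\tau(\frac12)\}$. One of $y$ and $1-y$ is at least $\frac12$, so $T\psi\le(A+A')/2$. By (A1) and (A2), $A\le0.9(A+A')$, that is, $A\le9A'$. The same two formulas give

$$\psi=KT\psi+e,\qquad|e|\le CA\sigma^{1/4}V,\qquad V=\rho^{1/2}. \tag{A3}$$

We need two properties of $KT$.

First, $\rho(\tau(y))=2/(\pi\sqrt y)$. This is at most $2\rho(y)$, and is less than $1$ for $y\ge\frac12$. Hence $TV\le V/\sqrt2+\frac12$. Jensen's inequality gives $KV\le\sqrt{1.8}\,V$. Therefore $KTV\le\sqrt{0.9}\,V+\frac12$, and $(KT)^jV\le CV$ for all $j$.

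Second, $T$ reduces the variation of an even function on the circle by a factor of at least two. The operator $K$ preserves evenness, does not increase variation, and satisfies $\mathrm{var}(K\varphi)\le C\sup|\varphi|/\sigma$. So $(KT)^n\psi$ is within $CA2^{-n}/\sigma$ of a constant $c_\sigma$.

Iterate (A3) $n=\lceil2\log_2(1/\sigma)\rceil$ times. With $\varepsilon_\sigma=\sigma^{1/4}\ln(1/\sigma)$, we obtain $|\psi-c_\sigma|\le CA\varepsilon_\sigma V$. Since $\int\rho\psi\,dm=1$ and $\int\rho V\,dm<\infty$, it follows that

$$|\psi-1|\le CA\varepsilon_\sigma V .$$

In particular, $A\le9A'\le9+CA\varepsilon_\sigma$, so $A\le10$ for small $\sigma$. Hence $\|\rho\psi-\rho\|_1\le C\varepsilon_\sigma$. Finally, (A2) and (A1) give

$$\|\rho_\sigma-\rho\|_1\le\|\rho\psi-\rho\|_1+\|K\rho-\rho\|_1\le C\varepsilon_\sigma,$$

which is (29). ∎
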